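\documentclass[prd,aps,a4paper,onecolumn,eqsecnum,floatfix]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\Cl}{{\rm Cl}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cS}{{\mathcal S}}
\begin{document}

\title{Nonlinear radiation-reaction corrections to scattering binary dynamics\\
at the fifth Post-Newtonian order and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the radiation-reaction correction to the hyperboliclike motion of a binary system beyond linear order in the reaction force, keeping the exact dependence on the eccentricity. For the local-in-time dynamics we show that every perturbative order can be integrated in closed form: the shape of the orbit is elementary, and its time dependence only requires Clausen functions. The orbital elements are given explicitly in the nonlinear radiative sector of the 5PN dynamics (radiation reaction squared, memory and failed tail). They yield the corresponding scattering angle to all orders in $G$, which was known through $O(G^6)$. A time-reversal identity then gives the nonlinear contributions to the energy and angular momentum losses at the 6PN (fractional 3.5PN) order, also to all orders in $G$.
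\end{abstract}

\maketitle

\section{Introduction}

The emission of gravitational waves acts back on a binary system starting at the 2.5 post-Newtonian (PN) order \cite{DD81}. The radiation-reaction (RR) force is also known at the 3.5PN order \cite{IW95,NB05} and at the 4.5PN order, both in Burke-Thorne (BT) \cite{BFT24} and in harmonic coordinates \cite{BFST26}.

Its effect on the orbit is usually obtained by varying the constants of the conservative solution \cite{DGI04}. For hyperboliclike motion this was done at 2.5PN in Ref.~\cite{BDG22}, at 3.5PN by Bini, Geralico and Rufrano Aliberti \cite{BGR25}, and recently at 4.5PN, including tail and recoil effects, in Ref.~\cite{NNLO26}. All these solutions are linear in the RR force.

The linear approximation fails at 5PN, where the 2.5PN force must be iterated and cubic multipolar interactions (memory and failed tail) enter the equations of motion. For scattering orbits these effects have been studied in a post-Minkowskian (PM) expansion. The iterated force was considered at $O(G^4)$ in Refs.~\cite{BDG21,AFS22}. Porto, Riva and Yang \cite{PRY24} derived the nonlinear 5PN force and the $O(G^4)$ scattering angle. Porto and Riva \cite{PR26} computed the 5PN scattering data through $O(G^6)$, and Brunello \cite{Br26} obtained the 6PN two-radiation angle through the same PM order. The fractional 2.5PN contributions to the radiated energy and angular momentum were derived from the fluxes in Ref.~\cite{BDG22}.

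Here we solve the nonlinear problem without expanding in $G$. We first show that the local equations of motion can be integrated in closed form at any PN order and at any order in the RR force (Sec.~\ref{sec:all}). We then obtain the nonlinear 5PN corrections to the orbit, Eqs.~\eqref{d2} and \eqref{d5}, and to the scattering angle, Eq.~\eqref{chi}. The latter reproduces the three known PM coefficients and supplies all the others. Finally we obtain the nonlinear 6PN losses, Eq.~\eqref{loss2}, i.e., the RR part of the fractional 3.5PN corrections which motivated Ref.~\cite{BGR25}. The conservative potential terms and the ordinary tail terms must be added to these results and are not computed here.

The tools are classical. Osculating elements depending on the orbital phase were used for binaries in Ref.~\cite{LW90}, and near-identity transformations are standard for bound orbits \cite{DGI04,Lo19,Ch26}. Our time-reversal argument is a nonlinear version of the one behind the linear-response formula of Bini and Damour \cite{BD12}; see Ref.~\cite{LR98} for reversible systems in general. A related exponentiation of the first-order evolution has been applied to bound orbits in Refs.~\cite{Bl26,Pl26}.

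\subsection*{Notation}

The bodies are nonspinning, with total mass $M$, reduced mass $\mu$ and $\nu=\mu/M$. We set $G=M=c=1$ and count PN orders with $\eta=1/c$. As in Ref.~\cite{BGR25}, $\bar E$ and $j$ are the binding energy and the angular momentum per unit reduced mass, with
\beq
1+\nu\eta^2\bar E=\sqrt{1+2\nu(\gamma-1)}\,,\qquad \gamma=\sqrt{1+\eta^2p_\infty^2}\,.
\eeq
Subscripts $-$ and $+$ denote incoming and outgoing values, and $[X]=X_+-X_-$. Final results are expressed in terms of incoming values, with the subscript omitted.

\section{Radiation-reaction terms in the two-body dynamics}

\subsection{Local relative acceleration}

We call a center-of-mass relative acceleration \emph{local} if it is a finite sum
\beq
\label{acc}
{\mathbf a}=-\frac{{\mathbf n}}{r^2}+\frac1{r^2}\sum_{k\ge2}\eta^k\left(a_k\,{\mathbf n}+b_k\,{\mathbf v}\right),
\eeq
where $a_k$ and $b_k$ are polynomials in $(1/r,\dot r,v^2)$. If these variables are given the weights $(2,1,2)$, dimensional analysis makes $a_k$ homogeneous of weight $k$ and $b_k$ of weight $k-1$. The full 3.5PN acceleration in modified harmonic coordinates has this form. So do the local part of the 4.5PN RR force and the 5PN force below.

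\subsection{Radiation-reaction relative acceleration}

The leading RR term is \cite{IW95}
\beq
\label{A25}
{\mathbf A}_{\rm 2.5PN}=\frac{8\nu\eta^5}{5r^3}\left(A\,\dot r\,{\mathbf n}-B\,{\mathbf v}\right),
\eeq
where, in harmonic (h) and BT coordinates,
\bea
A_{\rm h}&=&3v^2+\frac{17}{3r}\,,\qquad B_{\rm h}=v^2+\frac3r\,,\nonumber\\
A_{\rm BT}&=&18v^2+\frac{2}{3r}-25\dot r^2\,,\qquad B_{\rm BT}=6v^2-\frac2r-15\dot r^2\,.
\eea

The nonlinear 5PN force of Refs.~\cite{PRY24,PR26} accompanies the BT form of Eq.~\eqref{A25}. It consists of a failed-tail term, a memory term, and a term from the order reduction of the BT force, Eqs.~(2.14), (2.15) and (2.17) of Ref.~\cite{PR26}. We take their sum as an input:
\beq
\label{A5}
{\mathbf A}_{\rm 5PN}=\frac{\nu^2\eta^{10}}{r^4}\left(A_5\,{\mathbf n}+B_5\,\dot r\,{\mathbf v}\right),
\eeq
with
\bea
A_5&=&\frac{15108}{35}v^6-\frac{30426}{5}v^4\dot r^2+\frac{66964}{5}v^2\dot r^4-7614\,\dot r^6
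-\frac1r\left(\frac{72708}{175}v^4-\frac{464236}{175}v^2\dot r^2+\frac{184648}{105}\dot r^4\right)\nonumber\\
&&+\frac1{r^2}\left(\frac{108008}{1575}v^2+\frac{95804}{525}\dot r^2\right)+\frac{17032}{1575\,r^3}\,,\nonumber\\
B_5&=&\frac{12090}{7}v^4-\frac{185968}{35}v^2\dot r^2+3450\,\dot r^4
-\frac1r\left(\frac{166396}{175}v^2-\frac{17116}{35}\dot r^2\right)-\frac{91124}{525\,r^2}\,.
\eea
By the \emph{nonlinear 5PN sector} we mean the second-order effect of Eq.~\eqref{A25} plus the first-order effect of Eq.~\eqref{A5}. Both are of order $\nu^2\eta^{10}$, so that they can be computed around the Newtonian motion. The counterpart of Eq.~\eqref{A5} for the harmonic form of the RR force is not available. In that gauge we give the first of the two effects.

\section{Variation of constants method at arbitrary order}
\label{sec:all}

\subsection{Evolution equations}

The motion is planar. Let $L=r^2\dot\phi>0$ and $\ell=\ln L$, and define the osculating Keplerian quantities $e,f,\omega$ by
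\beq
\label{osc}
P\equiv\frac{L^2}{r}=1+e\cos f\,,\qquad \zeta\equiv L\dot r=e\sin f\,,\qquad \phi=f+\omega\,.
\eeq
We also set $s=e^2-1$, so that
\beq
\zeta^2=s+2P-P^2\,,\qquad L^2v^2=s+2P\,.
\eeq
We use $\phi$ as the independent variable and denote $d/d\phi$ by a prime. The radial and azimuthal components of Eq.~\eqref{acc} become
\beq
\label{sys}
P'=-\zeta+2Pb\,,\qquad \zeta'=P-1+a+2\zeta b\,,\qquad \ell'=b\,,
\eeq
where, by homogeneity,
\beq
a=\sum_k\left(\frac\eta L\right)^ka_k(P,\zeta,s+2P)\,,\qquad
b=\sum_k\left(\frac\eta L\right)^kb_k(P,\zeta,s+2P)\,.
\eeq
Differentiating $e^2=(P-1)^2+\zeta^2$ and $f=\arg(P-1+i\zeta)$ gives
\beq
\label{elem}
s'=2\zeta a+4(s+P)b\,,\qquad \omega'=\frac{(1-P)a+2\zeta b}{e^2}\,.
\eeq
The time follows from
\beq
\label{time}
t'=\frac{L^3}{P^2}\,.
\eeq

The system \eqref{sys} is regular at $P=0$, i.e., at infinite separation. The incoming state is therefore an ordinary initial condition,
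\beq
\label{ic}
(P,\zeta,\ell)=(0,-\sqrt{s_-},\ell_-)\quad\hbox{at}\quad \psi\equiv\phi-\phi_-=0\,,\qquad s_->0\,.
\eeq
Indeed, on an orbit along which $\dot r$ and $L$ have finite nonzero limits as $t\to-\infty$ one has $\dot\phi=O(t^{-2})$, so that $\phi_-$ is finite and Eq.~\eqref{ic} holds. The outgoing state is reached at the next zero of $P$. With
\beq
f_0(s)=\arccos\left(-\frac1e\right)=\pi-\arctan\sqrt s\,,
\eeq
the anomaly $f$ runs from $-f_0(s_-)$ to $f_0(s_+)$. The relative scattering angle is thus exactly
\beq
\label{chiexact}
\chi=f_0(s_-)+f_0(s_+)-\pi+[\omega]\,.
\eeq

\subsection{Structure of the solution}

Fix the incoming data and write $f_0=f_0(s_-)$. We say that a term of the perturbative solution has \emph{degree} $n$ if it is $n$-linear in the perturbing forces of Eq.~\eqref{acc}, whether conservative or dissipative. For any local acceleration the following properties hold.
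\begin{itemize}
\item[(i)] For small enough $\eta$ the orbit escapes to infinity. The expansions in $\eta$ of $P,\zeta,\ell$ at fixed $\psi$ converge uniformly along the whole orbit, and those of $s_+,\ell_+,\chi$ converge.
\item[(ii)] A term of degree $n$ in $P$, $\zeta$ or $\ell$ is a polynomial in $\psi$, $\cos\psi$ and $\sin\psi$, with at most $n$ powers of $\psi$.
\item[(iii)] A term of degree $n$ in $t(\psi)$ is a polynomial in $\psi$ with coefficients rational in $\exp(i\psi)$, plus a linear combination of the Clausen functions
\beq
\Cl_k(\psi)\,,\qquad \Cl_k(2f_0-\psi)\,,\qquad 1\le k\le n+1\,,
\eeq
with coefficients polynomial in $\psi$.
\end{itemize}
Property (i) refers to the truncated equations \eqref{acc}, not to the PN series of general relativity.

To prove (i), note that the unperturbed solution $P=1+e_-\cos(\psi-f_0)$ is positive on $(0,2f_0)$ and has simple zeros at both ends. The right-hand side of Eqs.~\eqref{sys} is analytic, so the solution is analytic in $(\psi,\eta)$ near $[0,2f_0]\times\{0\}$. By the implicit function theorem the second zero persists, stays simple and is analytic in $\eta$, while $P$ stays positive between the zeros. Equation~\eqref{time} maps this interval onto the whole time axis.

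To prove (ii), set $z=P-1+i\zeta$, so that
\beq
\left(z\exp(-i\psi)\right)'=\exp(-i\psi)\left(2Pb+ia+2i\zeta b\right),\qquad \ell'=b\,.
\eeq
At degree $n$ the right-hand sides contain one explicit force and products of earlier terms of total degree $n-1$. By induction they are finite sums of $\psi^m\exp(iq\psi)$, with integer $q$ and $m\le n-1$. Integration preserves this form and raises $m$ by at most one.

To prove (iii), expand Eq.~\eqref{time} using (ii). At degree $n$ one finds terms $\psi^m\rho(\exp(i\psi))$ with $m\le n$. The rational function $\rho$ has poles only at $0$, $\infty$, $1$ and $\exp(2if_0)$. By partial fractions it is a trigonometric polynomial plus a linear combination of $\cot\frac\psi2$, $\cot\frac{2f_0-\psi}2$ and their derivatives. Since
\beq
\Cl_1(x)=-\ln\left(2\sin\frac x2\right),\qquad \frac{d\Cl_1}{dx}=-\frac12\cot\frac x2\,,\qquad
\frac{d\Cl_{k+1}}{dx}=(-1)^{k+1}\Cl_k\,,
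\eeq
at most $m$ integrations by parts give the stated form.

The corrections to $r(t)$ and $\phi(t)$ at fixed time follow by inverting $t(\psi)$ order by order. This only involves products and derivatives of the functions above, and division by the unperturbed $t'$. At the Newtonian level $\psi$ is twice the function ${\rm At}(v)$ of Refs.~\cite{BDG22,BGR25}, where the functions $\Cl_1$ and $\Cl_2$ appear as logarithms and dilogarithms.

\subsection{Time reversal}

Multiply all terms with odd $k$ in Eq.~\eqref{acc} by a bookkeeping parameter $\kappa$. Let $T_\kappa$ map the incoming values of $c=(\ell,s)$ to the outgoing ones, and let $\chi_\kappa(c)$ be the scattering angle. Then
\beq
\label{rev}
T_{-\kappa}\circ T_\kappa={\rm id}\,,\qquad \chi_{-\kappa}\circ T_\kappa=\chi_\kappa\,,\qquad T_0={\rm id}\,.
\eeq
In fact, $\dot r$ is the only variable of odd weight, so $a_k$ has parity $(-1)^k$ in $\zeta$ and $b_k$ has parity $(-1)^{k-1}$. Hence $(P,\zeta,\ell)(\phi)\to(P,-\zeta,\ell)(-\phi)$ maps a solution of Eqs.~\eqref{sys} with parameter $\kappa$ to one with parameter $-\kappa$. It exchanges the two ends and preserves the total azimuthal angle, which proves the first two identities. For $\kappa=0$, apply the reflection about a point where $\zeta=0$, which exists because $\zeta$ changes sign. The reflected solution has the same data at that point and thus coincides with the original one. This proves the third identity.

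Write $[c]=\sum_{n\ge1}\kappa^n[c]_n$. The first identity determines each even-order loss from the lower-order ones. In particular,
\beq
\label{second}
[c^\alpha]_2=\frac12\,[c^\beta]_1\frac{\partial[c^\alpha]_1}{\partial c^\beta}\,.
\eeq
This holds at all PN orders and in any $\kappa$-independent parametrization of the asymptotic states, e.g., $(\bar E,j)$. The second identity determines each odd-order term of the angle from the losses and the lower-order terms. Its first instance, $\chi_1=\frac12[c^\beta]_1\partial_\beta\chi_0$, is the formula of Ref.~\cite{BD12}.

\section{Variation of constants method at the 5PN order}

\subsection{Orbital elements}

For the force \eqref{A25} one has
\beq
a=\lambda P\zeta A\,,\qquad b=-\lambda PB\,,\qquad \lambda=\frac{8\nu\eta^5}{5L^5}\,.
\eeq
From now on $A,B,A_5,B_5$ are regarded as polynomials in $(P,s)$, through $1/r\to P$, $v^2\to s+2P$ and $\dot r^2\to s+2P-P^2$. Equations \eqref{sys} and \eqref{elem} give
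\beq
\ell'=\lambda F_\ell\,,\qquad s'=\lambda F_s\,,\qquad \omega'=-\lambda\zeta\,\partial_PW\,,
\eeq
where
\beq
F_\ell=-PB\,,\qquad F_s=2P\left(\zeta^2A-2(s+P)B\right),\qquad
W=\frac1{e^2}\int_0^PP\left((P-1)A+2B\right)dP\,.
\eeq
Let $D=d/df$ be the derivative along the Kepler motion, i.e., $DP=-\zeta$, $D\zeta=P-1$, $Ds=0$. By Appendix~\ref{app:int} one can write
\beq
F_c=\bar F_c(s)+D(\zeta g_c)\,,\qquad c=\ell,s\,,
\eeq
with polynomials $g_c(P,s)$. In both gauges the averages are those of Peters \cite{Pe64},
\beq
\bar F_\ell=-\frac{7s+15}{2}\,,\qquad \bar F_s=-\frac{(s+1)(121s+425)}{12}\,.
\eeq

Along the perturbed motion $\lambda'=5\lambda^2PB$, $P'=-\zeta-2\lambda P^2B$ and $\zeta'=P-1+\lambda P\zeta(A-2B)$. We therefore have the exact relations
\bea
\label{exact}
(c-\lambda\zeta g_c)'&=&\lambda\bar F_c-\lambda^2\zeta\left(P(A+3B)g_c-2P^2B\,\partial_Pg_c+F_s\,\partial_sg_c\right),\nonumber\\
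(\omega-\lambda W)'&=&\lambda^2R\,,\qquad R\equiv PB\,(2P\partial_PW-5W)-F_s\,\partial_sW\,.
\eea
The $\lambda^2$ term in the first line is $\zeta$ times a polynomial, hence a total $D$-derivative. To remove it, define
\bea
\label{Kdef}
K_c&=&P(A+3B)g_c-2P^2B\,\partial_Pg_c+F_s\,\partial_sg_c+5g_\ell\bar F_c-g_s\,\partial_s\bar F_c\,,\nonumber\\
\tilde c&=&c-\lambda\zeta g_c-\lambda^2\int_0^PK_c\,dP\,.
\eea
The last two terms of $K_c$ account for the shift of the arguments of $\lambda\bar F_c$, so that
\beq
\label{mean}
\tilde c\,'=\lambda(\tilde\ell)\,\bar F_c(\tilde s)+O(\lambda^3)\,.
\eeq
All the polynomials, including those in $R=R_1/e^2+R_2/e^4$, are listed in Tables~\ref{tab:h} and \ref{tab:bt}.

We now parametrize the orbit by $f$ and set $\theta=f+f_0$ and $g_c^0=g_c(0,s)$. The initial value for Eq.~\eqref{mean} is $\tilde c_-=c_-+\lambda\sqrt s\,g_c^0$, and the elapsed azimuth is $\psi=\theta+\lambda W+O(\lambda^2)$. We solve Eq.~\eqref{mean} by a Taylor expansion in $\psi$ and invert Eq.~\eqref{Kdef}. For $X=\ell,s,\omega$ the result has the form
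\beq
\label{sol}
X(f)=X_-+\lambda\,\delta_1X+\lambda^2\delta_2X+\frac{\nu^2\eta^{10}}{L^{10}}\,\delta_5X\,,
\eeq
where $\lambda,L,s,e$ take their incoming values in all correction terms. The first-order terms,
\beq
\label{d1}
\delta_1c=\bar F_c\,\theta+\zeta g_c+\sqrt s\,g_c^0\,,\qquad \delta_1\omega=W\,,
\eeq
agree in harmonic coordinates with Eq.~(3.12) of Ref.~\cite{BDG22}. The second-order terms are
\bea
\label{d2}
\delta_2c&=&\left(\tfrac12\theta^2\bar F+\theta\sqrt s\,g^0\right)\cdot\nabla\bar F_c
+\delta_1\cdot\nabla(\zeta g_c)+\bar F_cW+\int_0^PK_c\,dP\,,\nonumber\\
\delta_2\omega&=&\delta_1\cdot\nabla W+\int_{-f_0}^fR\,df\,.
\eea
Here $\delta_1=(\delta_1\ell,\delta_1s)$, and for a pair $Y=(Y_\ell,Y_s)$ the operator
\beq
Y\cdot\nabla=-5Y_\ell+Y_s\left(\partial_s+\frac{(P-1)\partial_P+\zeta\partial_\zeta}{2e^2}\right)
\eeq
gives the variation at fixed $f$ of a term proportional to $\lambda$.

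The last term of Eq.~\eqref{sol} is the effect of the force \eqref{A5}, for which $(a,b)=\nu^2\eta^{10}L^{-10}P^2(A_5,\zeta B_5)$. Integrating Eqs.~\eqref{sys} and \eqref{elem} along the Kepler orbit, where $\zeta\,df=-dP$, gives
\bea
\label{d5}
\delta_5\ell&=&-\int_0^PP^2B_5\,dP\,,\qquad
\delta_5s=-2\int_0^PP^2\left(A_5+2(s+P)B_5\right)dP\,,\nonumber\\
\delta_5\omega&=&\frac1{e^2}\int_{-f_0}^fP^2\left((1-P)A_5+2\zeta^2B_5\right)df\,.
\eea
Every integrand in Eqs.~\eqref{d2} and \eqref{d5} is a polynomial in $P$, and the integrals over $f$ are given by Eq.~\eqref{In}.

\begin{table}
\caption{\label{tab:h} Polynomials entering the second-order solution in harmonic coordinates.}
\renewcommand{\arraystretch}{1.5}
\begin{ruledtabular}
\begin{tabular}{ll}
$A,\ B$ & $3s+\frac{35}{3}P,\qquad s+5P$\\
$F_s$ & $2s^2P+\frac{34}{3}sP^2+(\frac{80}{3}-6s)P^3-\frac{70}{3}P^4$\\
$e^2W$ & $-\frac s2P^2+(s-\frac59)P^3+\frac{35}{12}P^4$\\
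$g_\ell$ & $-s-\frac{15}{2}-\frac52P$\\
$-36g_s$ & $72s^2+1213s+1275+(291s+425)P+(72s+170)P^2+210P^3$\\
\hline
$K_\ell$ & $\frac{756s^2+3659s+11325}{72}-(8s^2+\frac{709}{24}s-\frac{3775}{72})P-(55s+\frac{7795}{36})P^2+(6s-\frac{355}{4})P^3+\frac{70}{3}P^4$\\
$-36K_s$ & $-363s^3+\frac{17807}{3}s^2+13104s+10200+(720s^3+11035s^2+\frac{26959}{3}s+3400)P$\\
& $+(6750s^2+\frac{163495}{3}s+41735)P^2+(-576s^2+9285s+48985)P^3$\\
& $-(3810s+19410)P^4-(432s+5570)P^5-1680P^6$\\
\hline
$R_1$ & $\frac32s^2P^3+(\frac{137}{18}s-s^2)P^4+(\frac{95}{9}-\frac7{12}s)P^5+(6s+\frac{65}{12})P^6+\frac{70}{3}P^7$\\
$R_2$ & $-s^3P^3+(2s^3-\frac{61}{9}s^2)P^4+(\frac{121}{6}s^2-\frac{530}{27}s)P^5-(6s^2-\frac{1345}{18}s+\frac{400}{27})P^6$\\
& $+(\frac{2450}{27}-\frac{245}{6}s)P^7-\frac{1225}{18}P^8$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}
\caption{\label{tab:bt} Polynomials entering the complete nonlinear 5PN solution in BT coordinates. The superscript h refers to Table~\ref{tab:h}.}
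\renewcommand{\arraystretch}{1.5}
\begin{ruledtabular}
\begin{tabular}{ll}
$A,\ B$ & $-7s-\frac{40}{3}P+25P^2,\qquad -9s-20P+15P^2$\\
$F_s$ & $22s^2P+\frac{184}{3}sP^2+(4s+\frac{80}{3})P^3+\frac{200}{3}P^4-50P^5$\\
$e^2W$ & $-\frac{11}{2}sP^2-(\frac73s+\frac{80}{9})P^3-\frac{25}{12}P^4+5P^5$\\
$g_\ell,\ g_s$ & $g_\ell^{\rm h}-5P^2,\qquad g_s^{\rm h}-10sP^2-10P^4$\\
\hline
$K_\ell$ & $\frac{756s^2+3659s+11325}{72}+(12s^2+\frac{6491}{24}s+\frac{3775}{72})P+(\frac{195}{2}s+\frac{25955}{36})P^2-(84s+\frac{1955}{4})P^3-235P^4$\\
$-36K_s$ & $-363s^3+\frac{17807}{3}s^2+13104s+10200+(720s^3-13225s^2-\frac{126041}{3}s+3400)P$\\
& $+(4935s^2-\frac{117665}{3}s-117640)P^2+(15984s^2+106325s+116985)P^3$\\
& $+(63240s+123140)P^4+(12528s-18230)P^5+41250P^6-39600P^7$\\
\hline
$R_1$ & $\frac{143}{2}s^2P^3+(\frac{217}{3}s^2+\frac{922}{3}s)P^4+(\frac{12619}{36}s+\frac{2920}{9})P^5+(\frac{3785}{9}-\frac{752}{3}s)P^6-\frac{25675}{36}P^7+\frac{775}{3}P^8$\\
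$R_2$ & $-121s^3P^3-(\frac{154}{3}s^3+\frac{4796}{9}s^2)P^4-(\frac{3797}{18}s^2+\frac{18680}{27}s)P^5+(\frac{302}{3}s^2-\frac{5330}{9}s-\frac{6400}{27})P^6$\\
& $+(\frac{3760}{9}s-\frac{17500}{27})P^7+(\frac{410}{3}s+\frac{3950}{9})P^8+\frac{875}{2}P^9-250P^{10}$\\
\hline
$A_5$ & $\frac{4384}{35}s^3+\frac{92272}{75}s^2P+(\frac{10708}{5}s^2+\frac{5778908}{1575}s)P^2+(\frac{4951132}{525}s+\frac{1080448}{315})P^3$\\
& $+(\frac{70788}{7}-\frac{47246}{5}s)P^4-\frac{433796}{21}P^5+7614P^6$\\
$B_5$ & $-\frac{4768}{35}s^2-\frac{25168}{25}sP-(\frac{55532}{35}s+\frac{34484}{21})P^2-\frac{25636}{7}P^3+3450P^4$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The orbit is obtained by inserting Eq.~\eqref{sol} into
\beq
r=\frac{L(f)^2}{1+e(f)\cos f}\,,\qquad \phi=f+\omega(f)\,,\qquad
t=\int\frac{r^2}{L(f)}\left(1+\frac{d\omega}{df}\right)df\,.
\eeq
After expansion, the last integral is performed as in the proof of (iii), using
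\beq
\frac{\sqrt s\mp\zeta}{P}=\cot\frac{f_0\pm f}{2}\,,\qquad
\frac{L^3}{P^2}=D\left(\frac{L^3\zeta}{sP}\right)-\frac{L^3}{s^{3/2}}\,\frac{\sqrt s}{P}\,.
\eeq
Trilogarithms do occur at this order. With ${\mathcal D}=\lambda(\bar F_\ell\partial_\ell+\bar F_s\partial_s)$ acting at fixed $f$, the part of the integrand quadratic in $\theta$ is $\frac12\theta^2{\mathcal D}^2(L^3/P^2)$. The weight-three part of $t$ is therefore
\beq
-{\mathcal D}^2\left(\frac{L^3}{s^{3/2}}\right)\Big(\Cl_3(f_0+f)-\Cl_3(f_0-f)\Big)\,.
\eeq
Its coefficient never vanishes, because ${\mathcal D}(L^3s^{-3/2})\propto L^{-2}s^{-5/2}(37s^2+366s+425)$ decreases with both $L$ and $s$, and both $\bar F_c$ are negative.

\subsection{Scattering angle}

Since $W=0$ at both ends of the orbit, Eqs.~\eqref{exact} and \eqref{d5} give
\beq
[\omega]=\lambda^2\Theta+\frac{\nu^2\eta^{10}}{L^{10}}\Theta_5\,,\qquad
\Theta=\int_{-f_0}^{f_0}R\,df\,,\qquad \Theta_5=\delta_5\omega\big|_{f=f_0}\,.
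\eeq
Applying Eq.~\eqref{In} term by term we find
\bea
\Theta_{\rm h}&=&\frac{2592s^4+74715s^3-345775s^2-2705535s-2870805}{3456\,e^2}\,f_0\nonumber\\
&&+\frac{105120s^4+122671s^3-5300073s^2-13858215s-8612415}{10368\,e^4}\sqrt s\,,\\
\Theta_{\rm BT}&=&\frac{51732s^4+1454955s^3+5858825s^2+6381585s+1342815}{3456\,e^2}\,f_0\nonumber\\
&&+\frac{11813724s^4+96320545s^3+208617633s^2+152812695s+28199115}{72576\,e^4}\sqrt s\,,\\
\Theta_5&=&\left(\frac{1451}{700}s^3+\frac{203513}{1260}s^2+\frac{50281}{60}s+\frac{10483}{12}\right)f_0\nonumber\\
&&+\left(\frac{5177}{108}s^3+\frac{152137}{252}s^2+\frac{255673}{180}s+\frac{10483}{12}\right)\frac{\sqrt s}{e^2}\,.
\eea
For large $s$ one has $\frac{64}{25}\Theta_{\rm BT}\sim\frac{479}{25}\pi s^3$, which reproduces the coefficient $479/25$ found for the iterated BT force in Ref.~\cite{AFS22}. The iterated term alone is gauge dependent, so it must be combined with the 5PN force of the same gauge.

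Equation~\eqref{chiexact} also requires $s_+$. From Eq.~\eqref{d1}, $[\ell]_1=-\lambda\cJ_0$ and $[s]_1=-\lambda\cS_0$, with
\beq
\label{S0}
\cJ_0=(7s+15)f_0+(2s+15)\sqrt s\,,\qquad
\cS_0=\frac{e^2(121s+425)}{6}f_0+\frac{72s^2+1213s+1275}{18}\sqrt s\,.
\eeq
The force \eqref{A5} does not change $s_+$ at this order, because $T_0={\rm id}$. Equation~\eqref{second} then gives
\beq
[s]_2=\frac{\lambda^2}{2}\cS_0\left(\partial_s\cS_0-5\cJ_0\right)=\frac83\lambda^2\cS_0\left((s+3)f_0+3\sqrt s\right).
\eeq
We expand $f_0(s_+)$ using $\partial_sf_0=-1/(2e^2\sqrt s)$ and $\partial_s^2f_0=(1+3s)/(4e^4s^{3/2})$. At this accuracy $L=j$ and $s=p_\infty^2j^2$. The nonlinear 5PN contribution to the relative scattering angle is therefore
\beq
\label{chi}
\chi^{\rm nl}_{\rm 5PN}=\frac{\nu^2\eta^{10}}{j^{10}}\left\{\frac{U f_0}{e^2}+\frac{V\sqrt s}{e^4}
-\frac{256}{75}\,\frac{(s+3)f_0+3\sqrt s}{e^2\sqrt s}\,\cS_0
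+\frac{8}{25}\,\frac{1+3s}{e^4s^{3/2}}\,\cS_0^2\right\},
\eeq
where the first two terms are $\frac{64}{25}\Theta_{\rm BT}+\Theta_5$, i.e.,
\bea
U&=&\frac{1131}{28}s^4+\frac{558601}{450}s^3+\frac{5045738}{945}s^2+\frac{64387}{10}s+\frac{336287}{180}\,,\nonumber\\
V&=&\frac{8781791}{18900}s^4+\frac{11479492}{2835}s^3+\frac{9851909}{1050}s^2+\frac{1037368}{135}s+\frac{336287}{180}\,.
\eea
Its large-$j$ expansion reads
\bea
\label{chiPM}
\chi^{\rm nl}_{\rm 5PN}&=&\nu^2\eta^{10}\left\{\frac{1131}{56}\frac{\pi p_\infty^6}{j^4}
+\frac{491776}{945}\frac{p_\infty^5}{j^5}+\frac{8455667}{12600}\frac{\pi p_\infty^4}{j^6}\right.\nonumber\\
&&\left.+\left(\frac{69451904}{14175}+\frac{36179}{450}\pi^2\right)\frac{p_\infty^3}{j^7}
+\frac{19893209}{5400}\frac{\pi p_\infty^2}{j^8}+O\left(\frac1{j^9}\right)\right\}.
\eea
The first line covers the orders computed in Refs.~\cite{PRY24,PR26}. The corresponding coefficients of $\chi/2$ are $1131/112$, $245888/945$ and $8455667/25200$. They coincide with the 5PN two-radiation coefficients listed in Eq.~(VI.6) of Ref.~\cite{Br26}. The terms from $O(G^7)$ onwards are, to our knowledge, new.

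The singularity of Eq.~\eqref{chi} at $s\to0$ comes only from expanding $f_0(s_+)$. It signals the approach to radiative capture, and the expanded form should be used when $\lambda\cS_0\ll s$.

\section{Energy and angular momentum losses at the 6PN order}

Consider the terms of $[\bar E]$ and $[j]$ generated by the local acceleration \eqref{acc}. There are none at order $\kappa^0$, by Eq.~\eqref{rev}. Those of order $\kappa$ contain only odd powers of $\eta$, and those of order $\kappa^3$ start at $\eta^{15}$. The orders $\eta^{10}$ and $\eta^{12}$ are thus entirely given by Eq.~\eqref{second}, whatever the local 5PN and 6PN forces are. The nonlocal tail and recoil forces mix with the RR force only at the orders $\eta^{13}$ and $\eta^{14}$, respectively.

In this section $s=2\bar Ej^2$, $e^2=1+s$ and $\lambda=8\nu\eta^5/(5j^5)$. These definitions reduce to the previous ones at the Newtonian level. The linear losses are
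\beq
\label{loss1}
[\bar E]_1=-\frac{\lambda}{2j^2}\,\cE\,,\qquad [j]_1=-\lambda j\,\cJ\,,\qquad
[s]_1=-\lambda\,\cS\,,\qquad \cS=\cE+2s\cJ\,,
\eeq
where $\cE=\cE_0(s)+\eta^2\cE_1(s)/j^2+O(\eta^4)$, and similarly for $\cJ$ and $\cS$. These known functions are recalled in Appendix~\ref{app:loss}. The operator in Eq.~\eqref{second} is then $-\lambda(\cJ j\partial_j+\cS\partial_s)$, so that
\bea
\label{loss2}
[\bar E]_2&=&\frac{\lambda^2}{4j^2}\left\{\cS_0\partial_s\cE_0-7\cJ_0\cE_0
+\frac{\eta^2}{j^2}\left(\cS_0\partial_s\cE_1+\cS_1\partial_s\cE_0-9\cJ_0\cE_1-7\cJ_1\cE_0\right)+O(\eta^4)\right\},\nonumber\\
{}[j]_2&=&\frac{\lambda^2j}{2}\left\{\cS_0\partial_s\cJ_0-4\cJ_0^2
+\frac{\eta^2}{j^2}\left(\cS_0\partial_s\cJ_1+\cS_1\partial_s\cJ_0-10\cJ_0\cJ_1\right)+O(\eta^4)\right\}.
\eea
These expressions are exact in the eccentricity. The leading terms belong to the 5PN order already studied in Refs.~\cite{BDG22,PR26}, and the $\eta^2$ terms are the 6PN corrections. Using $2\bar E=p_\infty^2-\frac14(1+\nu)\eta^2p_\infty^4+O(\eta^4)$, their large-$j$ expansions begin as
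\bea
[\bar E]_2&=&-\nu^2\eta^{10}\left\{\frac{296}{25}\frac{\pi p_\infty^7}{j^5}
+\frac{50176+1924\pi^2}{225}\frac{p_\infty^6}{j^6}+\frac{56008}{135}\frac{\pi p_\infty^5}{j^7}\right.\nonumber\\
&&+\eta^2\left[\frac{659-888\nu}{25}\frac{\pi p_\infty^9}{j^5}
+\left(\frac{4546048}{7875}-\frac{37376}{45}\nu+\frac{126709}{6300}\pi^2-\frac{4033}{150}\nu\pi^2\right)\frac{p_\infty^8}{j^6}\right.\nonumber\\
&&\left.\left.+\left(\frac{10136012}{7875}-\frac{401948}{225}\nu\right)\frac{\pi p_\infty^7}{j^7}\right]
+O\left(\eta^4,\frac1{j^8}\right)\right\},\\
\frac{[j]_2}{j}&=&-\nu^2\eta^{10}\left\{\frac{128}{25}\frac{p_\infty^6}{j^4}+\frac{376}{25}\frac{\pi p_\infty^5}{j^5}\right.\nonumber\\
&&\left.+\eta^2\left[\left(\frac{2816}{175}-\frac{256}{25}\nu\right)\frac{p_\infty^8}{j^4}
+\left(\frac{20887}{525}-\frac{3116}{75}\nu\right)\frac{\pi p_\infty^7}{j^5}\right]
+O\left(\eta^4,\frac1{j^6}\right)\right\}.
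\eea
Here $[j]$ is the change of the mechanical angular momentum. The flux at null infinity also contains a nonlocal memory term \cite{PRY24}, which is not included.

\section{Concluding remarks}

We have extended the RR-corrected hyperboliclike motion of Refs.~\cite{BDG22,BGR25,NNLO26} beyond linear order in the reaction force. With the azimuth as independent variable, infinite separation is a regular point of the local equations of motion, and each perturbative order can be integrated in closed form. This gave the orbital elements and the scattering angle in the nonlinear 5PN sector. Time reversal gave the nonlinear losses through 6PN. All these results hold to all orders in $G$.

The 5PN force of Refs.~\cite{PRY24,PR26} enters only through Eq.~\eqref{d5}, and hence enters the angle only through $\Theta_5$. The same equation will complete the harmonic-coordinate solution once the corresponding force is known. A full 5PN orbit also needs the potential terms and the next-to-leading tail terms. The tails are nonlocal and lie outside the closed-form result of Sec.~\ref{sec:all}. Their inclusion, and the Fourier transform of the second-order solution, remain open.

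\appendix

\section{Integrals along the Keplerian orbit}
\label{app:int}

From $DP=-\zeta$, $D\zeta=P-1$ and $\zeta^2=s+2P-P^2$ one has, for any integer $n$,
\beq
D(\zeta P^n)=(n+1)P^{n+1}-(2n+1)P^n-nsP^{n-1}\,.
\eeq
For $n\ge0$ it follows that $P^n=N_n(s)+D\big(\zeta Q_n(P,s)\big)$, where $N_0=1$, $Q_0=0$ and
\beq
(n+1)N_{n+1}=(2n+1)N_n+nsN_{n-1}\,,\qquad (n+1)Q_{n+1}=(2n+1)Q_n+nsQ_{n-1}+P^n\,.
\eeq
Therefore
\beq
\label{In}
\int_{-f_0}^fP^n\,df=N_n\theta+\zeta Q_n(P,s)+\sqrt s\,Q_n(0,s)\,,\qquad
\int_{-f_0}^{f_0}P^n\,df=2N_nf_0+2\sqrt s\,Q_n(0,s)\,.
\eeq
The first few polynomials are
\bea
&&N_1=1\,,\qquad N_2=\frac{3+s}{2}\,,\qquad N_3=\frac{5+3s}{2}\,,\qquad N_4=\frac{35+30s+3s^2}{8}\,,\nonumber\\
&&Q_1=1\,,\qquad Q_2=\frac{3+P}{2}\,,\qquad Q_3=\frac{15+4s+5P+2P^2}{6}\,,\nonumber\\
&&Q_4=\frac{105+55s+(35+9s)P+14P^2+6P^3}{24}\,.
\eea
The 5PN solution requires $n\le10$.

\section{Total variation of energy and angular momentum at linear order}
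\label{app:loss}

The fractionally 1PN-accurate losses are known \cite{BS89,JS92,BDG21}. They are equivalent to the total variations of the quasi-Keplerian elements $\bar a_r$ and $e_r$ in Appendix A of Ref.~\cite{BGR25}, through the 1PN relations
\beq
\bar a_r=\frac{j^2}{s}\left(1+\frac{\eta^2}{j^2}\frac{(7-\nu)s}{4}\right),\qquad
e_r^2-1=s+\frac{\eta^2s}{j^2}\left(\frac54(\nu-3)s+\nu-6\right).
\eeq
In the notation of Eq.~\eqref{loss1}, $\cJ_0$ is given by Eq.~\eqref{S0}, and
\bea
\cE_0&=&\frac{37s^2+366s+425}{6}f_0+\frac{673s+1275}{18}\sqrt s\,,\nonumber\\
\cE_1&=&\left(\frac{2393s^3+46617s^2+237195s+282387}{336}-\nu\,\frac{111s^3+2616s^2+7950s+5635}{12}\right)f_0\nonumber\\
&&+\left(\frac{89907s^3+835477s^2+2127265s+1411935}{1680}-\nu\,\frac{3351s^3+21494s^2+35120s+16905}{36}\right)\frac{\sqrt s}{e^2}\,,\nonumber\\
\cJ_1&=&\left(\frac{4283s^2+22470s+37695}{336}-\nu\,\frac{142s^2+1122s+1175}{12}\right)f_0\nonumber\\
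&&+\left(\frac{1308s^3+14237s^2+47600s+37695}{336}-\nu\,\frac{45s^3+2200s^2+5716s+3525}{36}\right)\frac{\sqrt s}{e^2}\,.
\eea

\begin{thebibliography}{99}
\bibitem{DD81} T.~Damour and N.~Deruelle, Phys. Lett. A {\bf 87}, 81 (1981).
\bibitem{IW95} B.~R.~Iyer and C.~M.~Will, Phys. Rev. D {\bf 52}, 6882 (1995).
\bibitem{NB05} S.~Nissanke and L.~Blanchet, arXiv:gr-qc/0412018.
\bibitem{BFT24} L.~Blanchet, G.~Faye and D.~Trestini, arXiv:2407.18295.
\bibitem{BFST26} L.~Blanchet, G.~Faye, E.~Seraille and D.~Trestini, arXiv:2601.06743.
\bibitem{DGI04} T.~Damour, A.~Gopakumar and B.~R.~Iyer, Phys. Rev. D {\bf 70}, 064028 (2004).
\bibitem{BDG22} D.~Bini, T.~Damour and A.~Geralico, arXiv:2210.07165.
\bibitem{BGR25} D.~Bini, A.~Geralico and S.~Rufrano Aliberti, arXiv:2509.17853.
\bibitem{NNLO26} D.~Bini, L.~Blanchet, G.~Faye, A.~Geralico, Q.~Henry, S.~Rufrano Aliberti and E.~Seraille, arXiv:2611.12093.
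\bibitem{BDG21} D.~Bini, T.~Damour and A.~Geralico, arXiv:2107.08896.
\bibitem{AFS22} G.~L.~Almeida, S.~Foffa and R.~Sturani, arXiv:2209.11594.
\bibitem{PRY24} R.~A.~Porto, M.~M.~Riva and Z.~Yang, arXiv:2409.05860.
\bibitem{PR26} R.~A.~Porto and M.~M.~Riva, arXiv:2604.09545.
\bibitem{Br26} G.~Brunello, arXiv:2610.42057.
\bibitem{LW90} C.~W.~Lincoln and C.~M.~Will, Phys. Rev. D {\bf 42}, 1123 (1990).
\bibitem{Lo19} N.~Loutrel, S.~Liebersbach, N.~Yunes and N.~Cornish, Class. Quantum Grav. {\bf 36}, 025004 (2019).
\bibitem{Ch26} R.~S.~Chandramouli, N.~Arredondo, L.~J.~Gomes Da Silva and N.~Yunes, arXiv:2611.14627.
\bibitem{BD12} D.~Bini and T.~Damour, arXiv:1210.2834.
\bibitem{LR98} J.~S.~W.~Lamb and J.~A.~G.~Roberts, Physica D {\bf 112}, 1 (1998).
\bibitem{Bl26} F.~M.~Blanco, arXiv:2607.24335.
\bibitem{Pl26} A.~Placidi, arXiv:2609.01713.
\bibitem{Pe64} P.~C.~Peters, Phys. Rev. {\bf 136}, B1224 (1964).
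\bibitem{BS89} L.~Blanchet and G.~Sch\"afer, Mon. Not. R. Astron. Soc. {\bf 239}, 845 (1989).
\bibitem{JS92} W.~Junker and G.~Sch\"afer, Mon. Not. R. Astron. Soc. {\bf 254}, 146 (1992).
\end{thebibliography}

\end{document}
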